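# Sharp Gap Theorems in Semi-Riemannian Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geodesically complete semi-Riemannian manifold of dimension at least three with $R\ge0$ or $R\le0$, in the sense of Andersson and Howard, is shown to be flat if it has an asymptotically flat end. The index is arbitrary, the metric may converge at any rate, and the decay condition is sharp. Previously the end had to be exactly flat. We also settle the conjecture of Andersson and Howard on ends of constant non-zero curvature and finite fundamental group. Rigidity holds except for de Sitter space and its negative, where it fails.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Comparison Results for the Exponential Map. 4. Rigidity in Asymptotically Flat Spaces. 5. Rigidity in Simply Connected Space Forms. 6. Applications to Ends.

## 1. Introduction

The Riemannian gap theorems of Greene–Wu [GW] and Gromov [BGS] say that, under suitable topological assumptions, sectional curvature of one sign cannot decay quickly unless it vanishes. For indefinite metrics, Andersson and Howard [AH] introduced the following substitute for a bound on sectional curvature.

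**Definition 1.1.** Put
$$R^K(X,Y)=\langle R(X,Y)Y,X\rangle-K\big(\langle X,X\rangle\langle Y,Y\rangle-\langle X,Y\rangle^2\big).$$
We write $R\ge K$ if $R^K\ge0$ for all $X,Y$, and $R\le K$ if $R^K\le0$ for all $X,Y$.

Throughout, metrics are smooth and *complete* means geodesically complete. The standard metric of $\mathbb R^n_k$ is $\eta$, and $|\cdot|$ is the Euclidean norm of coordinate components.

The main result of [AH] concerns a complete manifold of dimension $n\ge3$ with $R\ge0$ or $R\le0$. It states that such a manifold is $\mathbb R^n_k$ if it has a flat end with finite fundamental group. Our first theorem replaces flatness of the end by decay.

**Theorem 1.2.** *For each $n\ge3$ there is $\varepsilon_n>0$ with the following property. Let $(M,g)$ be connected and complete, of dimension $n$ and index $k$, with $R\ge0$ or $R\le0$. Suppose there is a proper local diffeomorphism $\{y\in\mathbb R^n:|y|\ge r_0\}\to M$ for which the pulled-back metric satisfies*
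$$\lim_{|y|\to\infty}|g-\eta|=0,\qquad \limsup_{|y|\to\infty}\big(|y|\,|\partial g|+|y|^2|R|\big)<\varepsilon_n. \tag{1.1}$$
*Then $(M,g)$ is isometric to $\mathbb R^n_k$.*

In particular it suffices that
$$|g-\eta|+|y|\,|\partial g|+|y|^2|R|=o(1).$$
This is sharp. For every $n$, $k$ and either sign, there are complete non-flat examples in which the left side is bounded by an arbitrarily small constant (Example 5.3). A flat end with finite fundamental group satisfies (1.1) with $g=\eta$, by Lemma 6.1.

The second theorem treats every model space $\mathbb R^n_k(K)$, the complete simply connected space of index $k$ and curvature $K$.

**Theorem 1.3.** *Let $(M,g)$ be connected and complete, of dimension $n\ge3$ and index $k$, with $R\ge K$ or $R\le K$. Suppose $M$ has an end of constant curvature $K$ with finite fundamental group. Exclude the two cases*
$$K>0,\ k=1\qquad\text{and}\qquad K<0,\ k=n-1.$$
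*Then $M$ is the quotient of $\mathbb R^n_k(K)$ by a finite group of isometries acting freely. In the excluded cases the conclusion is false, for every $n\ge3$ and for each of the two inequalities.*

Andersson and Howard proved this for $K=0$, and for $K<0$ with $k\le1$. They conjectured it for $K<0$ and $3\le k\le n-1$ [AH, Remark 6.10]. Their conjecture is therefore true for $k\le n-2$ and false for $k=n-1$.

### 1.1. Background

For definite metrics, gap theorems under faster than quadratic decay are known in intrinsic form; see [KS], [PT] and the references there. The content of Theorem 1.2 is the case $0<k<n$. Volume comparison is then unavailable [AH, §3]. Moreover, (1.1) allows parallel transport along a ray to be unbounded.

Several earlier ideas are used below.

- Riccati comparison for indefinite metrics is due to [AH]. We use it in the linearized form of Eschenburg and Heintze [EH].
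- Alexander and Bishop [AB] applied it to the squared distance function and obtained local triangle comparison.
- Enlarging a region of constant curvature by sweeping appears in [AH] and, for Riemannian metrics, in Panov and Petrunin [PP]. Proposition 5.1 is an indefinite counterpart of their two-convexity, which goes back to a lemma of Buyalo.
- The change of variables in Lemma 3.3 is a nonlinear form of the Potapov–Ginzburg transform [AD], akin to Minty's parametrization of monotone maps [Mi].

The main new tool is Lemma 3.3. It gives a hinge comparison at infinity without joining the ends of the hinge by a geodesic. We do not decide whether the second condition in (1.1) can be omitted, and for $K\ne0$ we treat only ends of exactly constant curvature.

### 1.2. Overview of this paper

Section 2 contains the Riccati identities and a local rigidity lemma. Section 3 proves the hinge comparison. Section 4 uses it to show that a metric as in Theorem 1.2 is flat near infinity. Section 5 extends local isometries across compact sets and gives the examples. The two theorems are deduced in Section 6. Numbering in [AH] refers to the arXiv version.

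## 2. Preliminaries

### 2.1. Basic Formulas

Write $R_vX=R(X,v)v$. Self-adjoint maps are ordered by their quadratic forms. Replacing $g$ by $-g$ exchanges $R\le K$ with $R\ge-K$, and index $k$ with index $n-k$.

**Lemma 2.1.** *(a) Suppose $\langle\nabla u,\nabla u\rangle+Ku^2$ is constant, and put $H=\nabla\nabla u+KuI$. If $Y'=\frac12(H-KuI)Y$ along an integral curve of $\nabla u$, then*
$$\langle HY,Y\rangle'=-R^K(Y,\nabla u).$$

*(b) Suppose $\langle\nabla f,\nabla f\rangle=2f$, and put $V=\nabla f$ and $B=I-\nabla V$. Then $\nabla_VB=B^2-B+R_V$. If $\nabla_VY=\frac12(I-B)Y$, then*
$$V\langle BY,Y\rangle=\langle R_VY,Y\rangle.$$

*Proof.* Differentiate the equation for $u$ twice and commute derivatives. This gives
$$\nabla_{\nabla u}H+H^2-KuH+\mathcal R=0,\qquad \langle\mathcal RY,Y\rangle=R^K(Y,\nabla u). \tag{2.1}$$
The same calculation for $f$ gives the equation for $B$. The remaining identities follow from the product rule. ∎

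### 2.2. Model Spaces

Call a function $\ell$ *$K$-affine* if $\operatorname{Hess}\ell+K\ell g=0$. Then $\langle\nabla\ell,\nabla\ell\rangle+K\ell^2$ is locally constant. On $\mathbb R^n_k(K)$, every 1-jet is the jet of a $K$-affine function.

The space $\mathbb R^n_k(1)$ is the universal cover of a component of the quadric
$$\{(y,w)\in\mathbb R^{n-k+1}\times\mathbb R^k:\ |y|^2-|w|^2=1\},\qquad g=|dy|^2-|dw|^2 .$$
The coordinate functions are $1$-affine, so
$$\operatorname{Hess}|w|^2=2|dw|^2-2|w|^2g. \tag{2.2}$$

For $n\ge3$ we call the following models *admissible*. Each comes with an exhaustion by compact sets $A_T$ whose complements are connected and simply connected.

1. $K=0$, with $A_T$ the Euclidean ball of radius $T$.
2. $K=1$, $k\ge3$ and $k\ne n-1$, with $A_T=\{|w|\le T\}$.
3. $K=1$ and $k=n-1$. Here $y=\sqrt{1+|w|^2}\,(\cos\vartheta,\sin\vartheta)$ with $\vartheta\in\mathbb R$. The metric is $(1+|w|^2)d\vartheta^2-g_{\mathbb H}$, where $g_{\mathbb H}$ is hyperbolic. We take $A_T=\{|w|\le T,\ |\vartheta|\le T\}$.

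### 2.3. A Rigidity Lemma for Squares

From now on $C$ denotes constants depending only on $n$.

**Lemma 2.2.** *There is $c_0=c_0(n)>0$ with the following property. Let $\Sigma\subset\mathbb R^n$ be a two-dimensional Euclidean square of side $2$, and let $0<\theta\le1$. Let $g$ be a metric on the $\theta$-neighborhood of $\Sigma$ with $R\ge K$ and*
$$|g-\eta|+|\partial g|+|R|+|K|\le c_0\theta.$$
*Suppose that on the $\theta$-neighborhood $\mathcal T$ of the perimeter of $\Sigma$, every 1-jet is the jet of a $K$-affine function defined on all of $\mathcal T$. Then $R^K=0$ at the center of $\Sigma$.*

*Proof.* Choose Euclidean coordinates in which $\Sigma=[-1,1]^2\times\{0\}$. Let $|v-e_1|<c_0\theta$. Follow the geodesic with velocity $v$ at $0$ backwards to a point $q$ with $x_1=-1$. Let $\ell$ be the $K$-affine function on $\mathcal T$ that vanishes at $q$ and whose gradient there is the velocity of this geodesic. Integration along paths in $\mathcal T$ gives $|\ell|\le C$ and $|\nabla\ell-e_1|\le Cc_0\theta$.

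Solve
$$\langle\nabla u,\nabla u\rangle+Ku^2=\langle\nabla\ell,\nabla\ell\rangle+K\ell^2$$
by characteristics, with $u=\ell$ near the side $x_1=-1$. The characteristics obey $\nabla_s\dot x=-Ku\dot x$ and $\dot u=\langle\dot x,\dot x\rangle$, so they are reparametrized geodesics.

Initially $H=0$, and (2.1) keeps $|H|\le Cc_0\theta$. Thus the characteristic flow is $Cc_0\theta$-close in $C^1$ to translation along $e_1$. For small $c_0$, the function $u$ is therefore smooth on the $\theta/2$-neighborhood of $\Sigma$. Lemma 2.1(a) gives $H\le0$. Along characteristics that stay in $\mathcal T$ we have $u=\ell$. Hence $u=\ell$ on the $\theta/2$-neighborhoods of the sides $x_2=\pm1$.

The characteristic from $q$ passes through $0$ and meets $\{x_1=1\}$ at a point $z$. Let $\sigma:[-1,1]\to\mathcal T$ be a geodesic with $\sigma(0)=z$ and $|\dot\sigma(0)-e_2|<c_0\theta$. Then $\varphi=(u-\ell)\circ\sigma$ vanishes near both endpoints, and
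$$\varphi''+K\langle\dot\sigma,\dot\sigma\rangle\varphi=\langle H\dot\sigma,\dot\sigma\rangle\le0.$$
Since $|K|$ is small, the homogeneous equation has a positive solution. Multiplying by it and integrating gives $\langle H\dot\sigma,\dot\sigma\rangle\equiv0$.

The vectors $\dot\sigma(0)$ fill an open set, so $H(z)=0$. As also $H(q)=0$, Lemma 2.1(a) forces $R^K(\cdot,v)=0$ at $0$. This holds for an open set of $v$, and $R^K$ is a polynomial. ∎

## 3. Comparison Results for the Exponential Map

Let $\mathbb B_r$ be the open Euclidean ball of radius $r$ about $0$. In this section $g=\eta+h$ is a metric on all of $\mathbb R^n$ such that
$$
\begin{gathered}
|h|+(1+|y|)|\partial h|+(1+|y|)^2|R|\le\varepsilon,\\
h\to0\ \text{ at infinity},\qquad R\ge0\ \text{ outside }\mathbb B_1 .
\end{gathered}\tag{3.1}
$$
The number $\varepsilon$ is small, depending only on $n$.

### 3.1. Estimates along Rays

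Fix $x\in\overline{\mathbb B}_{20}$. Identify $(T_x\mathbb R^n,g_x)$ with $(\mathbb R^n,\eta)$ by a linear isometry of the form $I+O(\varepsilon)$. Put
$$E=\exp_x,\qquad D=\eta-E^*g.$$
The Gauss lemma says that $D_a(a,\cdot)=0$. The *shadow* $\mathcal S$ is the closed cone of vectors whose rays meet $\overline{\mathbb B}_1$, together with $0$.

For $|v|=1$ write $\gamma(s)=E(sv)$, $V=s\dot\gamma$ and $t=\log s$. Where $E$ is invertible, $V$ is the gradient of $f=\frac12\eta(E^{-1},E^{-1})$, and Lemma 2.1(b) applies.

**Lemma 3.1.** *(a) The map $E$ is a diffeomorphism of $\mathbb R^n$. We have $V=\gamma-x+O(\varepsilon|\gamma-x|)$ and $|B|\le C\varepsilon$. For $s\ge1$:*

- *$|\gamma(s)-x|\ge s^{7/8}/C$;*
- *parallel transport from $x$ to $\gamma(s)$ and its inverse have norm at most $Cs^{1/8}$;*
- *the Jacobi field with $J(0)=0$ and $J'(0)=w$ satisfies $s^{7/8}|w|/C\le|J(s)|\le Cs^{9/8}|w|$.*

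*(b) For all $a$ and $w$,*
$$D_a(w,w)\ge-C\varepsilon\operatorname{dist}(w,\mathbb Ra)^2.$$
*If $a\notin\mathcal S$, then $D_{sa}$ is non-negative and non-decreasing in $s>0$. If $D_{sv}=0$ for all $s>0$, then $R_{\dot\gamma}=0$ along $\gamma$.*

*(c) As $|a|\to\infty$, $\ \eta(a,a)-\eta(Ea,Ea)=o(|Ea|^2)$.*

*Proof.* (a) The vector $P=V-(\gamma-x)$ satisfies $dP/dt=-\Gamma(V,V)$. As long as $|P|\le|\gamma-x|/4$, we have
$$|dP/dt|\le C\varepsilon|\gamma-x|\le C\varepsilon\,\frac{d}{dt}|\gamma-x|.$$
So $|P|\le C\varepsilon|\gamma-x|$, and by continuity this persists. Hence $\frac d{dt}\log|\gamma-x|=1+O(\varepsilon)$, and $\gamma$ exists for all $s\ge0$. Also $|\Gamma(V,\cdot)|+|R_V|\le C\varepsilon$.

We have $B\to0$ as $s\to0$, and Lemma 2.1(b) gives
$$\frac d{dt}|B|\le-|B|+|B|^2+C\varepsilon(1+|B|).$$
Thus $|B|\le C\varepsilon$, and there are no conjugate points. Being a proper local diffeomorphism, $E$ is a diffeomorphism.

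Since $\nabla_VJ=(I-B)J$, we get $\frac d{dt}\log|J|=1+O(\varepsilon)$. For a parallel field the corresponding rate is $O(\varepsilon)$. The stated bounds follow.

(b) We have $D_{sv}(w,w)=\eta(w,w)-s^{-2}\langle J,J\rangle$, so
$$\frac d{dt}D_{sv}(w,w)=2s^{-2}\langle BJ,J\rangle. \tag{3.2}$$
If $v\notin\mathcal S$, Lemma 2.1(b) gives $B\ge0$ along $\gamma$, which proves the second assertion. If $D$ vanishes along the ray, then so does $B$, and hence so does $R_V$.

For arbitrary $v$ we have $|D_{sv}|\le C\varepsilon$ when $s\le30$, and $\gamma(s)\notin\overline{\mathbb B}_1$ when $s\ge30$. For $s\ge30$ the quantity $\langle BY,Y\rangle$ in Lemma 2.1(b) is non-decreasing, while $\frac d{dt}\log|Y|^2=1+O(\varepsilon)$. Therefore
$$\langle BY,Y\rangle\ge-C\varepsilon s^{-3/4}|Y|^2.$$
The right side of (3.2) is then at least $-C\varepsilon s^{-1/2}|w|^2$, which is integrable in $t$. So $D_a(w,w)\ge-C\varepsilon|w|^2$, and the Gauss lemma gives the first assertion.

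(c) Put $\phi(y)=f(y)-\frac12\eta(y,y)$ and $W=\frac12(V+y)$. From $\langle V,V\rangle=2f$ we obtain
$$W\phi=\phi+\tfrac12h(V,y).$$
For large $|y|$ we have $W=y+O(\varepsilon|y|)$. Hence
$$W\big(\phi/|y|^2\big)=-(1+O(\varepsilon))\,\phi/|y|^2+o(1).$$
Integration along the flow of $W$ gives $\phi/|y|^2\to0$. ∎

Next we vary the base point. For fixed $y$, let $Z_y$ be the vector field $Z_y(x)=\exp_x^{-1}y$ on $\overline{\mathbb B}_{20}$.

**Lemma 3.2.** *If $|y|$ is large, then $|\partial Z_y|\le10^{-4}|Z_y|$.*

*Suppose moreover that $|y_j|\to\infty$, and that the direction of $Z_{y_j}(x)$ converges to that of a ray from $x$ along which $R_{\dot\gamma}=0$. Then $|\nabla Z_{y_j}(x)|/|Z_{y_j}(x)|\to0$.*

*Proof.* Let $y=\gamma(T)$. Let $J_1,J_2$ be the Jacobi tensors along $\gamma$ with initial data $(0,I)$ and $(I,0)$, and put $Q=J_1^{-1}J_2$. Varying the initial point of $\gamma$ while fixing its endpoint gives $\nabla Z_y(x)=-TQ(T)$.

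The Wronskian identity gives $Q'=-J_1^{-1}(J_1^{-1})^*$. By Lemma 3.1(a),
$$|Q(T)|\le|Q(s_0)|+Cs_0^{-3/4}\qquad(1\le s_0\le T).$$
For fixed $s_0$ we have $Q(s_0)=I/s_0+O_{s_0}(\varepsilon)$. Choosing first $s_0$ large and then $\varepsilon$ small proves the first claim.

In the second claim, $Q(s_0)\to I/s_0$ as $j\to\infty$, for every $s_0$. Now let $s_0\to\infty$. ∎

### 3.2. Comparisons for Hinges

Define
$$\delta(a,b)=\eta(Ea,Eb)-\eta(a,b).$$
In the next lemma, $o(\rho^2)$ refers to $\rho\to\infty$ and is uniform in $a$ and $b$.

**Lemma 3.3.** *Let $0<|b|\le|a|$ and $|Ea|,|Eb|\le\rho$. Then*
$$\delta(a,b)\ge-C\varepsilon|a||b|-o(\rho^2). \tag{3.3}$$
*Suppose in addition that*
$$\operatorname{dist}\big((1-\tau)b+\tau a,\ \mathcal S\big)\ge\tfrac1{100}\big((1-\tau)|b|+\tau|a|\big)\qquad(0\le\tau\le1). \tag{3.4}$$
*Then there is a smooth path $c(\tau)=(1-\tau)b+\tau a+\xi(\tau)$, with $\xi(0)=\xi(1)=0$, such that*
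$$\frac12\int_0^1|\dot\xi|^2\,d\tau+\int_{\{c\notin\mathcal S\}}D_c(\dot c,\dot c)\,d\tau\le2\delta(a,b)+o(\rho^2). \tag{3.5}$$

*Proof.* Write $w=w_++w_-$, where $\eta(w,w)=|w_+|^2-|w_-|^2$. Define
$$z(a)=a_++(Ea)_-.$$
For a tangent vector $w$ put $w^*=dE(w)$. Then
$$2|dz(w)|^2-|w|^2-|w^*|^2=\eta(w,w)-\eta(w^*,w^*)=D(w,w)+h(w^*,w^*).$$
The right side is at least $-C\varepsilon(|w|^2+|w^*|^2)$. So $|dz(w)|^2\ge|w|^2/3$, and $z$ is a diffeomorphism of $\mathbb R^n$ by Hadamard's global inverse theorem.

Let $c$ be the path from $b$ to $a$ for which $z\circ c$ is affine. Write
$$c=(1-\tau)b+\tau a+\xi,\qquad c^*=E\circ c=(1-\tau)Eb+\tau Ea+\zeta.$$
Then $\xi_+=0$ and $\zeta_-=0$, and both $\xi$ and $\zeta$ vanish at the endpoints. Put
$$\mathcal E=\int_0^1\big(|\dot\xi|^2+|\dot\zeta|^2\big),\qquad \Delta=Ea-Eb.$$
Integrating $\eta(\dot c,\dot c)-\eta(\dot c^*,\dot c^*)$ and using Lemma 3.1(c) gives
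$$
\begin{aligned}
\mathcal E+\int D_c(\dot c,\dot c)+\int h_{c^*}(\dot c^*,\dot c^*)&=\eta(a-b,a-b)-\eta(\Delta,\Delta)\\
&=2\delta(a,b)+o(\rho^2).
\end{aligned}
$$

We first estimate the term in $h$. Let $l$ be the time between the first and last visits of $c^*$ to $\overline{\mathbb B}_{\sqrt\rho}$, with $l=0$ if there is no visit. Then $l|\Delta|\le2\sqrt\rho+\sqrt{l\mathcal E}$. As $|\Delta|\le2\rho$, this yields $l|\Delta|^2\le8\rho^{3/2}+\mathcal E$. Outside that ball $|h|=o(1)$. Hence
$$\Big|\int h_{c^*}(\dot c^*,\dot c^*)\Big|\le2\int|h_{c^*}|\big(|\Delta|^2+|\dot\zeta|^2\big)\le C\varepsilon\mathcal E+o(\rho^2),$$
and therefore
$$\tfrac34\mathcal E+\int D_c(\dot c,\dot c)\le2\delta(a,b)+o(\rho^2). \tag{3.6}$$

Since $\tau(a-b)=c-b-\xi$, we have
$$\operatorname{dist}(\dot c,\mathbb Rc)\le|\dot\xi|+|\xi|/\tau+\min(2|a|,|b|/\tau).$$
The square of the last term has integral at most $4|a||b|$. Hardy's inequality gives $\int|\xi|^2/\tau^2\le4\mathcal E$. By Lemma 3.1(b),
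$$\int D_c(\dot c,\dot c)\ge-C\varepsilon(\mathcal E+|a||b|).$$
Together with (3.6), this proves (3.3).

Now assume (3.4). Whenever $c(\tau)\in\mathcal S$ we have $|a|\le100|\xi|/\tau$, and so $|\dot c|\le|\dot\xi|+200|\xi|/\tau$. By Hardy's inequality, these $\tau$ contribute at least $-C\varepsilon\mathcal E$ to the integral in (3.6). This proves (3.5). ∎

## 4. Rigidity in Asymptotically Flat Spaces

The result of this section needs no completeness assumption.

**Theorem 4.1.** *Let $n\ge3$. If $\varepsilon_n$ is small enough, every metric on $\{|y|\ge r_0\}$ that satisfies (1.1) and $R\ge0$ or $R\le0$ is flat outside a compact set.*

*Proof.* We may assume $R\ge0$. Write $g=\eta+h$, and let $\chi$ be a cutoff function equal to $0$ on $\mathbb B_{1/2}$ and to $1$ outside $\mathbb B_1$.

The second derivatives of a metric enter $R_{ijkl}$ linearly, with constant coefficients. Consequently, for all large $r$, the metric $\eta+\chi(y)h(ry)$ on $\mathbb R^n$ satisfies (3.1) with $\varepsilon=C\varepsilon_n$. It therefore suffices to prove that (3.1) implies $R=0$ on the sphere $|y|=6$.

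**Step 1: choice of a direction.** Let $y_\rho$ maximize $|Z_y(0)|$ on the sphere $|y|=\rho$. By Lemma 3.2 there is a sequence $\rho\to\infty$ along which the fields
$$N_\rho=Z_{y_\rho}/|Z_{y_\rho}(0)|$$
converge uniformly on $\overline{\mathbb B}_{20}$ to a field $N$. Put $e=N(0)$. Then $|e|=1$ and $|N-e|\le1/100$. Since $n\ge3$, the set
$$\mathcal U=\{x\in\mathbb B_{20}:\operatorname{dist}(x,\mathbb Re)>3\}$$
is connected.

Fix $x\in\mathcal U$, and use the notation of Section 3 at $x$. Let $\underline m$ and $\overline m$ be the minimum and maximum of $|E^{-1}y|$ on $|y|=\rho$. Then $\underline m\to\infty$, and $|b|\le\underline m$ implies $|Eb|\le\rho$. Put
$$a=E^{-1}(y_\rho),\qquad a'=E^{-1}(-y_\rho).$$
Lemma 3.2 gives $|a|\ge\overline m/2$. We claim that, for large $\rho$,
$$\underline m\,\overline m\ge\rho^2/2,\qquad |a+a'|\le C\varepsilon\,\overline m. \tag{4.1}$$

For the first inequality, choose $b$ with $|b|=\underline m$ and $|Eb|=\rho$. Choose $a_0$ with $|Ea_0|=\rho$ and $\eta(Ea_0,Eb)=-\rho^2$. Then (3.3) gives
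$$\rho^2\le(1+C\varepsilon)\,\underline m\,\overline m+o(\rho^2).$$

For the second, note that $Ea'=-Ea$ implies
$$\delta(a,b)+\delta(a',b)=-\eta(a+a',b). \tag{4.2}$$
Apply (3.3) with $|b|=\underline m$ and $\eta(a+a',b)=\underline m\,|a+a'|$. This proves (4.1).

**Step 2: $R_{\dot\gamma}=0$ along $\gamma(s)=\exp_x(sN(x))$, $s\ge0$.** Let $\nu$ be the Euclidean unit vector along the component of $x$ perpendicular to $e$, so that $x\cdot\nu>3$. A ray $E(sv)$ with $|v|=1$ can meet $\overline{\mathbb B}_1$ only for $s\le30$. For these $s$ it is within $C\varepsilon$ of $x+sv$. Thus
$$\mathcal S\subset\{p:\ p\cdot\nu+|p|/20\le0\}.$$

Let $\hat b$ be a unit vector with $|\hat b\cdot\nu|<1/100$ and $|\hat b\cdot e|<1/100$. Such vectors form a non-empty open subset of the sphere, because $n\ge3$. Put $b=\underline m\,\hat b$.

By (4.1), the directions of $a$ and $a'$ are within $1/50$ of $e$ and $-e$. Consider $p=(1-\tau)b+\tau a$, and put $L=(1-\tau)|b|+\tau|a|$. Then $p\cdot\nu\ge-L/50$ and $|p|\ge0.69L$, which gives (3.4). The same argument applies to all four pairs $(a,\pm b)$ and $(a',\pm b)$.

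By (4.2), the four corresponding values of $\delta$ add up to zero. The left sides of the four inequalities (3.5) are non-negative, so each is $o(\rho^2)$. Also $|a||b|\ge\rho^2/4$. For the pair $(a,b)$ we conclude that
$$\int_0^1|\dot\xi|^2+\int_{\{c\notin\mathcal S\}}D_c(\dot c,\dot c)=o(|a||b|). \tag{4.3}$$

Pass to a subsequence along which $|b|/|a|\to\mu\in[0,1]$. Let $v=\lim a/|a|$; this is the direction of $N(x)$. Rescale the path by setting
$$c_\rho(r)=\frac1{|b|}\,c\Big(\frac{|b|}{|a|}\,r\Big).$$
This change of variables divides both integrals in (4.3) by $|a||b|$. So on each compact interval $I\subset[0,1/\mu)$, where $1/0=\infty$, the paths $c_\rho$ converge uniformly and in $H^1$ to
$$c_\infty(r)=(1-\mu r)\hat b+rv.$$
They eventually avoid $\mathcal S$ on $I$, and
$$\int_I D_{|b|c_\rho}(\dot c_\rho,\dot c_\rho)\,dr\to0.$$

For fixed $\lambda>0$ and large $\rho$, Lemma 3.1(b) gives $0\le D_{\lambda c_\rho}\le D_{|b|c_\rho}$ on $I$. Passing to the limit gives $D_{\lambda c_\infty}(\dot c_\infty,\dot c_\infty)=0$. Since $\hat b=c_\infty-r\dot c_\infty$, the Gauss lemma now gives
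$$D_{\lambda c_\infty(r)}(\hat b,\hat b)=0.$$

The points $\lambda c_\infty(r)$ fill the open sector between $\hat b$ and $v$. By continuity, $D_{sv}(\hat b,\hat b)=0$ for all $s>0$. As $\hat b$ ranges over an open set, $D_{sv}=0$. Lemma 3.1(b) completes this step.

**Step 3: $\mathcal U$ is flat and has trivial holonomy.** By Step 2 and Lemma 3.2, $\nabla N_\rho\to0$ boundedly and pointwise on $\mathcal U$. Hence $\nabla N=0$ in the sense of distributions, and $N$ is a smooth parallel field on $\mathcal U$.

Put $\Theta_s(x)=\exp_x(sN(x))$. The differential $d\Theta_s$ is given by Jacobi fields with zero initial derivative, along rays on which $R_{\dot\gamma}=0$. It therefore equals parallel transport, so $\Theta_s:\mathcal U\to(\mathbb R^n,g)$ is a local isometry. In particular its components satisfy
$$\operatorname{Hess}\Theta_s^i=-\Gamma^i(d\Theta_s,d\Theta_s).$$

Fix $x_0\in\mathcal U$, and define
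$$\Phi_s=d\Theta_s(x_0)^{-1}\big(\Theta_s-\Theta_s(x_0)\big).$$
Then $\Phi_s(x_0)=0$ and $d\Phi_s(x_0)=I$. Lemma 3.1(a) gives
$$|\operatorname{Hess}\Phi_s|\le Cs^{3/8}s^{-7/8}\to0.$$
Integrating along paths shows that $\Phi_s$ converges locally in $C^1$ to a map $\Phi:\mathcal U\to\mathbb R^n$ with $\operatorname{Hess}\Phi=0$ and $d\Phi(x_0)=I$. Thus $\mathcal U$ is flat, and every 1-jet is the jet of a $0$-affine function on $\mathcal U$.

**Step 4: the remaining points.** Let $|x|=6$ and $x\notin\mathcal U$. Then $|x\cdot e|>5$. Take a square of side $16$, centered at $x$ and perpendicular to $e$. Its $1$-neighborhood lies in $\mathbb B_{20}\setminus\mathbb B_1$, and the $1$-neighborhood of its perimeter lies in $\mathcal U$. After rescaling, Lemma 2.2 applies with $K=0$ and $\theta=1/8$. Hence $R(x)=0$. ∎

## 5. Rigidity in Simply Connected Space Forms

In the next two subsections, $X=\mathbb R^n_k(K)$. The manifold $(M,g)$ is complete, has the same dimension and index as $X$, and satisfies $R\ge K$ or $R\le K$. We repeatedly use the fact that two local isometries on a connected open set coincide if they agree on a non-empty open subset.

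### 5.1. Extension across a Hypersurface

**Proposition 5.1.** *Let $\psi$ be a smooth function near $p\in X$ with $d\psi(p)\ne0$. Suppose $\operatorname{Hess}\psi$ is positive definite on some two-plane $P\subset\ker d\psi(p)$. Then every local isometry $\varphi$ from $\Omega=\{\psi>\psi(p)\}$ to $M$ extends as a local isometry to a neighborhood of $p$.*

*Proof.* Changing the sign of both metrics if necessary, assume $R\ge K$. Choose $o\in\Omega$ on a short geodesic from $p$ transverse to $\partial\Omega$. By completeness, the map
$$\tilde\varphi=\exp_{\varphi(o)}\circ\, d\varphi_o\circ\exp_o^{-1} \tag{5.1}$$
is defined and smooth near $p$. Points of $\Omega$ near $p$ are joined to $o$ by geodesics in $\Omega$, so $\tilde\varphi=\varphi$ at these points. Thus $\tilde g=\tilde\varphi^*g$ agrees with the model metric on $\overline\Omega$ near $p$. It is therefore a metric near $p$, and it satisfies $R\ge K$.

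Use normal coordinates of $X$ at $p$. On the perimeter of a square in $P$ of side $2r$ centered at $p$, we have $\psi\ge\psi(p)+c_1r^2$ for small $r$, with $c_1>0$. So for some $c_2>0$, the $2c_2r^2$-neighborhood of this perimeter lies in $\Omega$.

Divide the coordinates by $r$ and the metric by $r^2$. The quantity bounded in Lemma 2.2 is then $O(r^2)$, while we may take $\theta=c_2r$. For small $r$ the lemma applies to the square and to all its translates by less than $\theta$. Hence $\tilde g$ has constant curvature $K$ near $p$.

Near $p$, the metric $\tilde g$ is therefore isometric to the model metric, by an isometry that can be chosen to be the identity on $\Omega$. Composing it with $\tilde\varphi$ gives the extension. ∎

### 5.2. Extension across Compact Sets

**Theorem 5.2.** *If $X$ is admissible, every local isometry $\varphi:X\setminus A_T\to M$ extends to a local isometry of $X$ into $M$.*

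*Proof.* We first note how to glue extensions. Suppose a local isometry on $\{\psi>\beta\}$ extends near each point of a regular level $\{\psi=\beta\}$. Take the local extensions on flow boxes of a transverse vector field. Every component of the overlap of two boxes meets $\{\psi>\beta\}$, so the extensions agree there.

*Models 1 and 2.* Take $\psi=|y|^2$ in model 1 and $\psi=|w|^2$ in model 2. The function $\psi$ is proper, and its positive levels are regular.

The hypothesis of Proposition 5.1 holds on these levels. This is clear in model 1. In model 2, equation (2.2) shows that $\operatorname{Hess}\psi$ is positive definite on the vectors $(0,\dot w)$ with $\dot w\perp w$, a space of dimension $k-1\ge2$.

By compactness and gluing, an extension to $\{\psi>\beta\}$ with $\beta>0$ continues to $\{\psi>\beta'\}$ for some $\beta'<\beta$. So $\varphi$ extends to the complement of $F=\{\psi=0\}$, a submanifold of codimension at least three.

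Given $p\in F$, take $o\notin F$ in a convex neighborhood of $p$. The map (5.1) agrees with $\varphi$ at all points whose segment to $o$ misses $F$. These points are dense in the neighborhood. By continuity, (5.1) extends $\varphi$ as a local isometry across $F$.

*Model 3.* Take $\psi=\vartheta+\alpha|w|^2$ with $\alpha>0$ small. On $\{|w|\le T\}$, the metric is negative definite on $\ker d\psi$. By (2.2), $\operatorname{Hess}|w|^2$ is positive definite on this space.

Along geodesics, $(1+|w|^2)\dot\vartheta$ is constant. On $\ker d\psi$ this gives
$$\operatorname{Hess}\vartheta=\alpha\,\frac{(d|w|^2)^2}{1+|w|^2}\ge0.$$
Thus Proposition 5.1 applies at every point with $|w|\le T$.

For large $\beta$, the map $\varphi$ is already defined on $\{\psi>\beta\}$. Any extension of this restriction to a larger set $\{\psi>\beta\}$ agrees with $\varphi$ on the connected set $\{\psi>\beta,\ |w|>T\}$. The rest of the level, $\{\psi=\beta,\ |w|\le T\}$, is compact. Gluing along flow boxes of $\partial_\vartheta$, we can therefore always decrease $\beta$. This yields a local isometry on all of $X$, which agrees with $\varphi$ on the connected set $X\setminus A_T$. ∎

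### 5.3. Examples

**Example 5.3 (the decay in Theorem 1.2 is sharp).** For small $\lambda>0$, put
$$F=\lambda\sqrt{1+|y|^2},\qquad g=\eta\pm dF^2\quad\text{on }\mathbb R^n.$$
This is the metric of the graph of $F$ in $(\mathbb R^{n+1},\eta\pm dz^2)$. The Gauss equation gives
$$\langle R(X,Y)Y,X\rangle=\pm\frac{\partial^2F(X,X)\,\partial^2F(Y,Y)-\partial^2F(X,Y)^2}{1\pm\eta^{-1}(dF,dF)}.$$
As $\partial^2F$ is positive definite, $g$ is not flat and satisfies $R\ge0$ or $R\le0$ according to the sign. Moreover
$$|g-\eta|+(1+|y|)|\partial g|+(1+|y|)^2|R|\le C\lambda^2.$$

To check completeness, let $l$ be Euclidean arclength along a geodesic $y(s)$. The bound on $\partial g$ gives
$$\frac{d^2}{dl^2}|y|^2\ge1,\qquad \frac d{dl}\log|\dot y|\le\frac{C\lambda^2}{1+|y|}.$$
So $|y|\ge l/2$ for large $l$, and $|\dot y|=O\big((1+l)^{1/2}\big)$. Hence $l$ stays finite in finite time.

The next two examples are warped products; see [AB, §7] for curvature bounds on such spaces. In each, the curvature operator is diagonal in an orthonormal frame $e_i$ adapted to the factors. If $K_{ij}$ are the sectional curvatures of this frame, then
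$$R^1(X,Y)=\sum_{i<j}\langle e_i,e_i\rangle\langle e_j,e_j\rangle\,(K_{ij}-1)\,(X^iY^j-X^jY^i)^2. \tag{5.2}$$

**Example 5.4 (de Sitter ends are not rigid).** Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. For $0<|\lambda|<1$, solve
$$F''=F+\tfrac\lambda2\chi'(F),\qquad F(0)=\sqrt{1-\lambda},\qquad F'(0)=0.$$
Then $F'^2=F^2-1+\lambda\chi(F)$. So $F$ is even and increases to infinity for $t>0$, and $F=\cosh(|t|-t_0)$ for some $t_0$ and all large $|t|$. Consider
$$g=-dt^2+F(t)^2g_{S^{n-1}}\quad\text{on }\mathbb R\times S^{n-1}.$$
Both ends are simply connected and isometric to ends of de Sitter space.

Planes containing $\partial_t$ and planes tangent to the spheres have, respectively,
$$K_{ij}-1=\frac{\lambda\chi'(F)}{2F},\qquad K_{ij}-1=\frac{\lambda\chi(F)}{F^2}.$$
By (5.2), $R\ge1$ if $\lambda>0$, and $R\le1$ if $\lambda<0$. The curvature is not constant.

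Along a geodesic, $\dot t^2=c_1/F^2+c_2$ for constants $c_1,c_2$. This is bounded, as is the speed in $S^{n-1}$. Thus $g$ is complete.

**Example 5.5 (index two).** The only other non-compact model with $K=1$ that is not admissible has $k=2$ and $n\ge4$. Its end has fundamental group $\mathbb Z$, and Theorem 5.2 fails for it as well.

Let $\sigma$ be the convolution of $|\sinh r|$ with an even, non-negative bump function, normalized so that $\sigma=|\sinh r|$ for large $|r|$. Then $\sigma>0$ and $\sigma''\ge\sigma$. The even function $\sigma'\sinh r-\sigma\cosh r$ is non-decreasing for $r>0$ and eventually zero, so it is non-positive. By (5.2), the metric
$$g=\cosh^2r\;g_{S^{n-2}}-dr^2-\sigma(r)^2d\vartheta^2\quad\text{on }S^{n-2}\times\mathbb R\times S^1$$
satisfies $R\ge1$. It is complete by the argument of Example 5.4. Both ends are isometric to the end of $\mathbb R^n_2(1)$, but the curvature is not constant.

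## 6. Applications to Ends

We use two standard facts [O, Theorem 7.28 and Corollary 7.29]. A local isometry into a connected manifold is a covering if all geodesics lift through it. In particular, this is so if its domain is complete.

The following lemma is a variant of [AH, Proposition 6.4].

**Lemma 6.1.** *Let $X=\mathbb R^n_k(K)$ be admissible, and let $M$ be complete of dimension $n$ and index $k$. Let $U$ be a connected, simply connected, non-compact $n$-manifold with compact boundary. Suppose $\pi:U\to M$ is a proper local diffeomorphism and $\pi^*g$ has constant curvature $K$. Then, for large $T$, there is a proper local isometry from the closure of $X\setminus A_T$ to $M$.*

*Proof.* Since $\pi$ is proper and $M$ is complete, a geodesic of $U$ continues for as long as it does not reach $\partial U$. Let $\operatorname{dev}:U\to X$ be a developing map. Choose $A=A_{T_0}$ containing $\operatorname{dev}(\partial U)$.

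Suppose that $\operatorname{dev}(U)\subset A$. From every point of $X$ there is a geodesic leaving $A$: take a straight line if $K=0$, and a timelike geodesic if $K=1$. By compactness, there is a compact set $\mathcal V\subset TX$ containing, at each point of $A$, a vector $v$ with $\exp v\notin A$.

Lift such a segment starting from any $q\in U$. The lift must reach $\partial U$. Reversing it shows that $\pi(q)$ lies in the image under $\exp$ of a fixed compact subset of $TM$. So $\pi(U)$ has compact closure, which contradicts properness.

Hence $\operatorname{dev}^{-1}(X\setminus A)$ is not empty. Geodesics of $X\setminus A$ lift to each of its components. As $X\setminus A$ is simply connected, each component maps isometrically onto $X\setminus A$.

For $T>T_0$, the inverse of one such isometry maps the closure of $X\setminus A_T$ onto a closed subset of $U$. Compose it with $\pi$. ∎

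**Proposition 6.2.** *In Lemma 6.1, suppose also that $M$ is connected and that $R\ge K$ or $R\le K$. Then $M$ is a finite quotient of $X$. If $K=0$, then $M$ is isometric to $X$.*

*Proof.* By Theorem 5.2, the map of Lemma 6.1 extends to a local isometry $X\to M$. This extension is a covering. It is proper, so the deck group is finite. A finite group of affine maps of $\mathbb R^n$ has a fixed point, so the deck group is trivial when $K=0$. ∎

*Proof of Theorem 1.2.* By Theorem 4.1, the pulled-back metric is flat on $U=\{|y|\ge r_1\}$ for some $r_1$. This set is simply connected because $n\ge3$. Apply Proposition 6.2 with $K=0$. ∎

*Proof of Theorem 1.3.* After scaling, and changing the sign of $g$ if necessary, we have either $K=0$, or $K=1$ and $k\ne1$.

By [AH, Theorem 6.3], a complete manifold can have an end of constant curvature $K$ and finite fundamental group only if $\mathbb R^n_k(K)$ is non-compact and has simply connected ends. For $K=1$ this rules out $k=0$, and also $k=2$ when $n\ge4$. All remaining models are admissible.

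The end has a closed connected neighborhood with smooth compact boundary, constant curvature $K$ and finite fundamental group. Let $U$ be its universal cover, and apply Proposition 6.2.

In the two excluded cases, counterexamples for both inequalities are given by Example 5.4 and by the negatives of those metrics. ∎

## References

[AB] S. B. Alexander and R. L. Bishop, *Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds*, Comm. Anal. Geom. 16 (2008), 251–282.

[AH] L. Andersson and R. Howard, *Comparison and rigidity theorems in semi-Riemannian geometry*, Comm. Anal. Geom. 6 (1998), 819–877; arXiv:dg-ga/9707020.

[AD] D. Z. Arov and H. Dym, *J-Contractive Matrix Valued Functions and Related Topics*, Cambridge University Press, 2008.

[BGS] W. Ballmann, M. Gromov and V. Schroeder, *Manifolds of Nonpositive Curvature*, Birkhäuser, 1985.

[EH] J.-H. Eschenburg and E. Heintze, *Comparison theory for Riccati equations*, Manuscripta Math. 68 (1990), 209–214.

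[GW] R. E. Greene and H. Wu, *Gap theorems for noncompact Riemannian manifolds*, Duke Math. J. 49 (1982), 731–756.

[KS] A. Kasue and K. Sugahara, *Gap theorems for certain submanifolds of Euclidean spaces and hyperbolic space forms*, Osaka J. Math. 24 (1987), 679–704.

[Mi] G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962), 341–346.

[O] B. O'Neill, *Semi-Riemannian Geometry with Applications to Relativity*, Academic Press, 1983.

[PP] D. Panov and A. Petrunin, *Sweeping out sectional curvature*, Geom. Topol. 18 (2014), 617–631.

[PT] A. Petrunin and W. Tuschmann, *Asymptotical flatness and cone structure at infinity*, Math. Ann. 321 (2001), 775–788.
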